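\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amssymb,amsmath,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{claim*}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\BSO}{\operatorname{BSO}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}
\title{Smooth embeddings of $4$-manifolds in $\C P^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A map from a closed oriented $4$-manifold $N$ to $\C P^3$ is determined up to homotopy by a class $x\in H^2(N)$.
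We give necessary and sufficient conditions for the map to be homotopic to a smooth embedding, with no restriction on $\pi_1(N)$.
They involve the signature, the second Stiefel--Whitney class, and the products of $x$ with pairs of one-dimensional classes.
This determines which closed orientable $4$-manifolds embed in $\C P^3$.
The result follows from an embedding theorem for closed simply-connected $6$-manifolds with $H^3=0$, which for $S^6$ is the theorem of Cappell and Shaneson.
\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a closed oriented $4$-manifold, and let $M$ be a closed, oriented, simply-connected $6$-manifold with $H^3(M)=0$, such as $S^6$, $\C P^3$ or any smooth projective toric threefold.
We say that a graded ring homomorphism $\varphi\colon H^*(M)\to H^*(N)$ is \emph{realisable} if it is induced by a smooth embedding $N\hookrightarrow M$.

Every $\varphi$ determines a class $D\in H^2(M)$ by $\langle zD,[M]\rangle=\langle\varphi(z),[N]\rangle$ for $z\in H^4(M)$.
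Write $D=dD_0$ with $d>0$ and $D_0$ primitive; if $D=0$, set $d=0$ and $D_0=0$.
Put $x:=\varphi(D_0)$, and let $\beta_m\colon H^1(N;\Z/m)\to H^2(N)$ be the Bockstein homomorphism.
Consider the following conditions.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $w_2(N)=\varphi(w_2(M)+D)$ modulo $2$, and $3\sigma(N)=\langle p_1(M)D-D^3,[M]\rangle$.
\item\label{C2} $\langle xab,[N]\rangle=0\in\Z/m$ for all $m\geq2$ and all $a,b\in H^1(N;\Z/m)$ such that $\beta_ma$ and $\beta_mb$ lie in $\varphi(H^2(M))+dH^2(N)$.
\end{enumerate}
We also need two kinds of numerical invariant.
For $0<j<d$, set
\[
\sigma_j:=\Big\langle \frac{u^3-3ud^2}{6}D_0^3+\frac u3\,p_1(M)D_0,\,[M]\Big\rangle,\qquad\text{where } u=d-2j.
\]
For a prime $p$ dividing $d>0$, let $\tau_p$ be the maximum of $|\sigma_j|$ over those $j$ for which the order of $e^{2\pi ij/d}$ is a power of $p$.
For a field $\F$, set
\[
c(\F):=\dim H^2(N;\F)-2\rk\big(\varphi\colon H^2(M)\otimes\F\to H^2(N;\F)\big).
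\]

\medbreak

Our main result describes when $\varphi$ is realisable.
For $d=0$ and $d=1$, all conditions that involve $\tau_p$ are to be omitted.

\begin{theorem}\label{thm:Main}
Let $\varphi\colon H^*(M)\to H^*(N)$ be a graded ring homomorphism.
\begin{enumerate}
\item If $\varphi$ is realisable, then \ref{C1} and \ref{C2} hold, and $\tau_p\leq c(\F_p)$ for each prime $p\mid d$.
\item Suppose that \ref{C1} and \ref{C2} hold, and that $\tau_p\leq c(\Q)$ for each prime $p\mid d$.
If $d$ is even and $\tau_2=c(\Q)$, suppose also that $x$ is not characteristic for the intersection form of $N$.
Then $\varphi$ is realisable.
\end{enumerate}
\end{theorem}

We have $c(\F_p)=c(\Q)$ when $H_1(N)$ and the cokernel of the dual map $H_2(N)\to H_2(M)$ have no $p$-torsion.
For general $M$, the theorem leaves open the range between these two bounds, as well as the borderline case excluded in (2).
For $\C P^3$ neither situation arises, and the answer is complete.

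\begin{theorem}\label{thm:CP3}
Let $f\colon N\to\C P^3$ be a map, let $x\in H^2(N)$ be the pullback of the hyperplane class, and set $d:=\langle x^2,[N]\rangle$.
Then $f$ is homotopic to a smooth embedding if and only if the following hold:
\begin{enumerate}
\item $w_2(N)=dx$ modulo $2$, and $3\sigma(N)=d(4-d^2)$;
\item if $d\neq0$, then $\langle xab,[N]\rangle=0$ for all $m\geq 2$ and all $a,b\in H^1(N;\Z/m)$ such that $\beta_ma$ and $\beta_mb$ lie in $\Z x+dH^2(N)$.
\end{enumerate}
In particular, $N$ embeds in $\C P^3$ if and only if some $x\in H^2(N)$ satisfies these conditions.
\end{theorem}

\begin{proof}
Homotopy classes of maps $N\to\C P^3$ correspond bijectively to classes $x\in H^2(N)$, so the question is whether $f^*$ is realisable.
Both conditions are unaffected by reversing the orientation of $N$, so we assume $d\geq0$.
They are then \ref{C1} and \ref{C2}.
It remains to check that (1) implies the other hypotheses of Theorem~\ref{thm:Main}(2) when $d\geq2$.
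Here $c(\Q)=b_2(N)-2$ and $b_2^+(N)\geq1$.

Suppose $d\geq3$.
Then $\sigma(N)<0$, so $c(\Q)\geq|\sigma(N)|$.
The number $|\sigma_j|=|u|(3d^2-8-u^2)/6$ increases with $|u|$ in the range $|u|\leq d-2$.
Hence
\[
|\sigma_j|\leq\frac{(d-2)(d^2+2d-6)}{3}=|\sigma(N)|-2(d-2)<c(\Q).
\]
Suppose $d=2$.
Then $\sigma(N)=0$, so $\tau_2=0\leq c(\Q)$.
Since $N$ is spin, characteristic classes have square divisible by $8$, and so $x$ is not characteristic.
\end{proof}

Condition (2) is automatic if $H_1(N)$ is cyclic, because $ab$ is then the reduction of an integral torsion class.
For example, every smooth rational homology $\C P^2$ with cyclic first homology embeds in $\C P^3$.

In general, condition (2) cannot be dropped.
Let $N$ be the symmetric square of a curve of genus $6$.
Its cohomology is torsion-free, and its intersection form is odd and indefinite of signature $-5$~\cite{Mac}.
So (1) has solutions, and all of them have $d=3$.
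The products of one-dimensional classes span a subspace which contains $H^{2,0}\oplus H^{0,2}$ and the pullback of the theta class, and which therefore contains a maximal positive definite subspace.
Condition (2) would make $x$ orthogonal to this subspace, forcing $d\leq0$.
Thus $N$ does not embed in $\C P^3$.

\subsection{Previous results on $4$-manifolds in $6$-manifolds}

Cappell and Shaneson showed that a closed oriented $4$-manifold embeds in $S^6$ if and only if it is spin and has signature zero~\cite{CS79}; see also Ruberman~\cite{Rub}.
This is the case $M=S^6$ of Theorem~\ref{thm:Main}.
For other ambient manifolds, the problem of finding small representatives of a codimension two homology class was studied by Kato--Matsumoto~\cite{KM}, Matsumoto~\cite{Mat}, Thomas--Wood~\cite{TW} and Freedman~\cite{Fre}.
The inequality in Theorem~\ref{thm:Main}(1) is a version of the Thomas--Wood bound, and we claim no novelty for it or for the necessity of \ref{C1}.
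The middle-dimensional surgery of Matsumoto and Freedman uses the Whitney trick inside the submanifold, so it does not apply to $4$-manifolds.
Ruberman, Slapar and Strle~\cite{RSS} avoided this difficulty by stabilising first.
For each $d\geq5$, they found a simply-connected $4$-manifold of degree $d$ in $\C P^3$ whose second Betti number is less than that of the algebraic surface.
Their manifolds come from Milnor fibres, and the construction does not decide whether a given manifold embeds.

\subsection{Comparison with the work of Ghanwat and Pancholi}

Ghanwat and Pancholi~\cite{GP} state that every closed orientable $4$-manifold embeds smoothly in $\C P^3$.
This statement is incorrect, for a reason that does not depend on our results.
If $N\subseteq\C P^3$ has normal bundle $\nu$, then $T\C P^3|_N=TN\oplus\nu$ and the signature theorem give
\[
\sigma(N)=d(4-d^2)/3\in\{0,\pm1,\pm5,\pm16,\dots\};
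\]
compare~\cite[Proposition 2.1]{RSS}.
So $\C P^2\#\C P^2$ does not embed.

They also state that every closed orientable $4$-manifold embeds in $\C P^2\times S^2$, and Theorem~\ref{thm:Main} gives an independent proof of this.
Orient $N$ so that $\sigma(N)\geq0$.
By the classification of indefinite forms and Donaldson's diagonalisation theorem~\cite{Don}, the class $w_2(N)$ has an integral lift $y$ of square $\sigma(N)$.
Let $\varphi$ send the generator of $H^2(\C P^2)$ to $y$ and the generator of $H^2(S^2)$ to zero.
Then $d=\sigma(N)$ and $x=0$, and \ref{C1} and \ref{C2} hold.
Moreover $|\sigma_j|=|d-2j|\leq b_2(N)-2=c(\Q)$.
Equality can only occur if $N$ is definite, and then the form is odd, so $x$ is not characteristic.

\subsection{Proof strategy}

Using \ref{C1} and Kreck's modified surgery~\cite{Kre}, we find a simply-connected submanifold $Y\subseteq M$ from which $N$ is obtained by surgery on disjoint $2$-spheres $S_1,\dots,S_n$.
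The exterior $X$ of $Y$ has fundamental group $G=\Z/d$.
To perform the surgeries inside $M$, we need disjoint embedded $3$-discs in $X$ bounded by the $S_i$.
As in~\cite{RSS}, the Whitney trick is then only needed in dimension six.
So we must choose discs whose intersection numbers over $\Z[G]$ vanish.

We first show that \ref{C2} is the obstruction to making the integral intersection numbers vanish.
The rest is governed by a form $h$ on $\pi_3(X,\partial X)$, which is a variant of Matsumoto's Seifert form~\cite{Mat}.
Since $N$ need not be simply-connected, the classes $[S_i]$ may be divisible or linearly dependent, and the problem is not just one of splitting off hyperbolic planes.
We solve the intersection equations explicitly after completing at each prime dividing $d$.
The signature inequalities let us approximate these solutions over cyclotomic fields, and we clear denominators with an element of $\Z[G]$ of augmentation one.
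The use of such elements goes back to the homology surgery of Cappell and Shaneson~\cite{CS74}.
Stabilisation followed by a local-to-global argument over $\Z[\Z/d]$ was used for spheres in $4$-manifolds by Lee and Wilczy\'nski~\cite{LW}.

\subsection*{Organisation}

Section~\ref{sec:Pres} constructs $Y$ and the spheres $S_i$.
Section~\ref{sec:Nec} identifies the integral obstruction and proves Theorem~\ref{thm:Main}(1).
Section~\ref{sec:Form} studies the form $h$, and Section~\ref{sec:Solve} proves Theorem~\ref{thm:Main}(2) for $d>0$.
The case $d=0$ is treated in Appendix~\ref{sec:Zero}.

\subsection*{Conventions}

Manifolds and embeddings are smooth.
Manifolds are oriented, and connected unless we say otherwise.
Homology has integer coefficients by default, and $\Z_p$ denotes the $p$-adic integers.
A subspace is \emph{isotropic} if the form vanishes identically on it.
The hypotheses on $M$ imply that $H_*(M)$ is free and concentrated in even degrees.

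\section{Surgery presentations}\label{sec:Pres}

For a closed $4$-dimensional submanifold $Y\subseteq M$ dual to $D$, write $i\colon Y\to M$ for the inclusion, $X$ for the exterior, and $\pi\colon\partial X\to Y$ for the normal circle bundle.
In this section we reduce the embedding problem to a problem about discs in such an exterior.

\medbreak

We begin by recalling ambient surgery.
Let $\Delta\subseteq X$ be a properly embedded $k$-disc, $1\leq k\leq3$, whose boundary is a section of $\pi$ over an embedded sphere $S\subseteq Y$ with trivial normal bundle.
Along $\partial\Delta$, take the vector field tangent to the fibres of $\pi$, with opposite signs at the two ends if $k=1$.
This field extends to a nowhere zero normal field on $\Delta$.
Indeed, the obstruction lies in $\pi_{k-1}(S^{5-k})$, which is zero for $k\leq2$, and for $k=3$ the obstruction is half the Euler number of $S$.
The same argument applies to immersed discs.
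The orthogonal complement of the field thickens $\Delta$ to a $5$-dimensional $k$-handle attached to $Y$.
This embeds the result of surgery on $S$ in $M$.

We call $Y$ \emph{taut} if $X$ is obtained from $\partial X\times[0,1]$ by attaching handles of index at least $3$.
In that case $i$ is $2$-connected, and $\pi_1(X)\cong\pi_1(\partial X)\cong\Z/d$ is generated by a fibre of $\pi$.
The existence of taut submanifolds is due to Kato--Matsumoto~\cite{KM} and Quinn~\cite{Qui}.
We include the argument because we will use its details.

\begin{proposition}\label{prop:Taut}
A nonempty, possibly disconnected, closed $4$-dimensional submanifold of $M$ can be made taut by ambient surgeries along arcs, followed by ambient surgeries along disjoint $2$-discs.
Tautness is preserved by connected sum with the standard $S^2\times S^2\subseteq S^5\subseteq S^6$.
\end{proposition}

\begin{proof}
Choose a handle decomposition of $(X,\partial X)$ without $0$-handles, ordered by index.
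Suppose the first handle has index $k\leq2$ and core $\Delta$.
By general position, $\pi$ embeds $\partial\Delta$.
Let $Y'$ be the result of ambient surgery along $\Delta$, and let $\Delta'$ be the cocore of the $5$-dimensional handle.
The sets $Y\cup\Delta$ and $Y'\cup\Delta'$ have a common regular neighbourhood.
So the exterior of $Y'$ is built from its boundary by attaching one $(5-k)$-handle and then the remaining handles of $X$.
In this way we trade all $1$-handles for $4$-handles and, after reordering, all $2$-handles at once for $3$-handles.
Connected sum with the standard $S^2\times S^2$ is the effect of trading the $2$-handle in a small cancelling pair of handles of indices $2$ and $3$.
\end{proof}

Now suppose that $i\colon Y\to M$ is $2$-connected.
We identify $H^2(Y)$ with $H_2(Y)$ and set
\[
V:=\ker\big(H_2(Y)\to H_2(M)\big).
\]
Then $i^*$ embeds $H^2(M)$ as a direct summand of $H_2(Y)$, and $V$ is its orthogonal complement.
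Let $S_1,\dots,S_n\subseteq Y$ be disjoint embedded spheres with trivial normal bundles, whose classes lie in $V$.
Write $S\subseteq V$ for their span, and define
\[
s\colon H_2(Y)\to\Z^n,\qquad s(\gamma)=(\gamma\cdot S_1,\dots,\gamma\cdot S_n).
\]
Let $N'$ be the result of surgery on these spheres.
The trace $W$ is simply-connected, with $H^2(W)=S^\perp$ and $H_2(W,N')=\Z^n$.
The exact sequences of $(W,N')$ give
\begin{equation}\label{eq:Trace}
H^2(N')=S^\perp/S\qquad\text{and}\qquad H_1(N')=\Z^n/s(H_2(Y)).
\end{equation}
We call $(Y,S_1,\dots,S_n)$ a \emph{presentation} of $\varphi$ if $N'$ is identified with $N$, preserving orientations, so that $\varphi(y)=[i^*y]$ for all $y\in H^2(M)$.
A \emph{disc system} $\Delta$ is a collection of generic immersions $\Delta_i\colon(D^3,S^2)\to(X,\partial X)$ such that $\partial\Delta_i$ is a section of $\pi$ over $S_i$.
Such sections exist and are unique up to isotopy.
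If the discs of a disc system are disjoint and embedded, then ambient surgery along them realises $\varphi$.

\begin{proposition}\label{prop:Pres}
If \ref{C1} holds, then $\varphi$ has a presentation with $Y$ taut.
More precisely, for any taut $Z\subseteq M$ dual to $D$, one can take $Y=Z\#k(S^2\times S^2)$ for some $k$.
\end{proposition}

\begin{proof}
A taut $Z$ exists by Proposition~\ref{prop:Taut}.
Set $E:=K(H_2(M),2)$ and regard $w:=w_2(M)+D$ as an element of $H^2(E;\Z/2)$.
Let $B$ be the homotopy fibre of $w+w_2\colon E\times\BSO\to K(\Z/2,2)$, viewed as a fibration over $\BSO$.
It is simply-connected, with $\pi_2(B)=H_2(M)$.
The maps $Z\to E$ and $N\to E$ given by $i^*$ and $\varphi$ lift to normal $B$-structures, the second one by \ref{C1}.
The two manifolds have the same fundamental class in $H_4(E)$.
By \ref{C1} and the signature theorem for $Z$, they also have the same signature.

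These two invariants detect $\Omega_4(B)$.
To see this, use the James spectral sequence, with $E^2_{p,q}=H_p(E;\Omega_q^{\operatorname{Spin}})$.
Its differential $E^2_{4,1}\to E^2_{2,2}$ is dual to $y\mapsto y^2+wy$~\cite{Tei}.
As $H^*(E;\Z/2)$ is a polynomial ring, the kernel of this last map is $\{0,w\}$.
So the kernel of $\Omega_4(B)\to H_4(E)$ is generated by the $K3$ surface if $w=0$.
If $w\neq0$, the $K3$ surface generates a subgroup of index at most two in this kernel.
The kernel then also contains an element of signature $-8$, namely $\C P^2\#9\ol{\C P^2}$ mapped to a suitable $\C P^\infty\subseteq E$ by a characteristic class of square zero.
In both cases the signature is injective on the kernel.

Surgery on disjoint circles turns $N$ into a $B$-bordant manifold $N_0$ whose map to $B$ is $2$-connected.
Kreck's theorem~\cite[Theorem 2]{Kre} states that two $B$-bordant closed $4$-manifolds with $2$-connected maps to $B$ become diffeomorphic, compatibly with these maps, after connected sum with copies of $S^2\times S^2$.
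Thus $N_0\#l(S^2\times S^2)\cong Z\#k(S^2\times S^2)=:Y$.
The left side is still obtained from $N$ by surgery on disjoint circles, and we let the $S_i$ be the belt spheres.
The maps to $E$ extend over the trace, so this is a presentation of $\varphi$.
\end{proof}

\section{The necessary conditions}\label{sec:Nec}

In this section $d>0$, except in the first paragraph of the final proof.
We express \ref{C2} in terms of intersections of discs, and then recall the signature bound.

\subsection{The triple product}

Fix a presentation of $\varphi$, not necessarily taut, and a disc system $\Delta$.
Set
\[
A:=\Z^n/s\big(V+dH_2(Y)\big),\qquad\theta(\Delta):=\sum_{i<j}(\Delta_i\cdot\Delta_j)\,e_i\wedge e_j\in{\textstyle\bigwedge^2}\Z^n.
\]

\begin{proposition}\label{prop:Triple}
The image of $\theta(\Delta)$ in $\bigwedge^2A$ is zero if and only if \ref{C2} holds.
\end{proposition}

\begin{proof}
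Let $q\geq1$ and put $m:=q/\gcd(q,d)$.
For $a\in\Z^n$ write $S_a:=\sum a_iS_i$ and $\Delta_a:=\sum a_i\Delta_i$.
The vector $a$ defines a homomorphism $A\to\Z/q$ exactly when $S_a$ pairs trivially modulo $q$ with $V+dH_2(Y)$.
This means that
\begin{equation}\label{eq:Sa}
S_a=m\,i^*y_a+qT_a\qquad\text{for some } y_a\in H^2(M),\ T_a\in H_2(Y).
\end{equation}
Note that $T_a\in S^\perp$.
By \eqref{eq:Trace}, the reduction of $a$ modulo $m$ is a class $\ol a\in H^1(N;\Z/m)$, and the exact sequence of $(W,N)$ gives $\beta_m\ol a=\pm[S_a/m]\in S^\perp/S$.
Changing $a$ by an element of $m\Z^n$ changes $S_a/m$ by an arbitrary element of $S$.
So the classes that appear in \ref{C2} are precisely the reductions of homomorphisms $A\to\Z/dm$.

\begin{claim*}
If $a$ and $b$ define homomorphisms $A\to\Z/q$, then the value of $a\wedge b$ on $\theta(\Delta)$ is $\pm d\langle x\ol a\ol b,[N]\rangle\in\Z/q$.
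\end{claim*}

Assume the claim for now.
If $\theta(\Delta)$ vanishes in $\bigwedge^2A$, then the case $q=dm$ gives \ref{C2}.
Conversely, elements of $\bigwedge^2A$ are detected by pairs of homomorphisms to $\Z/q$ with $q$ a prime power.
If $m=1$, the value in the claim is zero.
If $m>1$, then $\Z/q$ is a direct factor of $\Z/dm$, so $a$ and $b$ lift to $\Z/dm$ and the value is zero by \ref{C2}.

We now prove the claim.
All chains are in general position and have coefficients in $\Z/q$.
Let $L$ be the line bundle with Chern class $D_0$.
Choose a section $\xi$ of $L^d$ that vanishes exactly on $Y$ and is tautological on the tubular neighbourhood.
Choose a transverse section $\xi_0$ of $L$ that does not vanish on the $S_i$, with zero set $Z_0$.
Choose submanifolds $Z_a,Z_b$ dual to $y_a,y_b$.
We arrange that $Z_0,Z_a,Z_b$ meet the tubular neighbourhood in the unions of the fibres over surfaces $F,F_a,F_b\subseteq Y$.

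Let $\Sigma$ and $\Sigma'$ be the closures in $X$ of the preimages of two generic opposite rays under the function $\xi/\xi_0^d$.
They meet only along $Z_0$, where each has $d$ sheets, so they are relative $5$-cycles modulo $d$.
For a chain $U$ in $Y$, put $\zeta(U):=\Sigma\cap\pi^{-1}(U)$, and define $\zeta'(U)$ similarly using $\Sigma'$.
Away from $F$, these are two disjoint sections of $\pi$ over $U$.
We have
\[
\partial\zeta'(U)=\zeta'(\partial U)\pm d\,\pi^{-1}(U\cap F).
\]
Put $\Gamma_a:=\Sigma\cap Z_a$ and $\Gamma'_b:=\Sigma'\cap Z_b$.
As $q\mid dm$, the chains $m\Gamma_a$ and $m\Gamma'_b$ have boundaries $m\zeta(F_a)$ and $m\zeta'(F_b)$.

Isotope the discs so that $\partial\Delta_i=\zeta(S_i)$.
Let $\Delta_i'$ be a copy of $\Delta_i$ whose boundary has been turned along the fibres to $\zeta'(S_i)$.
The fibre direction extends to a normal field on $\Delta_i$, and each double point contributes two intersections of opposite sign.
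So $\Delta_i\cdot\Delta'_i=0$, and the number to be computed is $\Delta_a\cdot\Delta'_b$.

By \eqref{eq:Sa}, there are $3$-chains $U_a,U_b$ in $Y$ with $\partial U_a=S_a-mF_a$ and $\partial U_b=S_b-mF_b$.
The chain $d(U_b\cap F)$ is a $1$-cycle and $Y$ is simply-connected.
So there is a $2$-chain $C$ with $\partial C=\pm d(U_b\cap F)$, and for the appropriate sign
\[
\Theta:=\Delta'_b-m\Gamma'_b-\zeta'(U_b)-\pi^{-1}(C)
\]
is a cycle in $X$.
Since $H_3(M;\Z/q)=0$, the group $H_3(X;\Z/q)$ is generated by preimages of $2$-cycles in $Y$.
After adding a cycle to $C$, we may therefore assume that $\Theta$ is null-homologous.
We will intersect $\Theta$ with the relative cycles $\Delta_a$ and $m\Gamma_a$, using three observations.

First, the chains $\zeta(S_a)$ and $\zeta(F_a)$ are disjoint from $\zeta'(U_b)$, because $S_a\cap F$ and $F_a\cap F\cap U_b$ are empty.

Second, $\Delta_i\cdot\Gamma'_b=0$ modulo $d$.
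Indeed, the preimage of $\Sigma'$ under $\Delta_i$ is a $2$-cycle modulo $d$ in the interior of $D^3$.
It bounds, so it meets $Z_b$ trivially.
Likewise $\Gamma_a\cdot\Delta'_j=0$ modulo $d$.

Third, $m\Gamma_a\cdot m\Gamma'_b=0$.
These chains meet only at the points of $Z_0\cap Z_a\cap Z_b$.
In the plane normal to $Z_0$, we see there two interlaced stars, each with $d$ rays.
Modulo $d$, one star is the boundary of the sum of its complementary sectors with multiplicities $0,\dots,d-1$, so the stars have intersection number $d(d-1)/2$.
By \eqref{eq:Sa}, the total is, up to sign, the integer
\[
\frac{d(d-1)}2\,m^2\langle y_ay_bD_0,[M]\rangle=\frac{d-1}{2}(S_a-qT_a)\cdot(S_b-qT_b)=\frac{(d-1)q^2}{2}\,T_a\cdot T_b.
\]
This integer is divisible by $q$, whether $q$ is even or odd.

The equations $\Delta_a\cdot\Theta=0$ and $m\Gamma_a\cdot\Theta=0$ now read $\Delta_a\cdot\Delta'_b=\pm S_a\cdot C$ and $mF_a\cdot C=0$.
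Hence
\[
\Delta_a\cdot\Delta'_b=\pm\,\partial U_a\cdot C=\pm\,U_a\cdot\partial C=\pm d\,(U_a\cap F)\cdot(U_b\cap F),
\]
where the last intersection is taken in $F$ and only matters modulo $m$.
The surface $F$ misses the $S_i$, and as a surface in $N$ it is dual to $x$.
Modulo $m$, the chains $U_a$ and $U_b$ are dual to $\ol a$ and $\ol b$ on the complement of the $S_i$.
The claim follows.
\end{proof}

\subsection{The signatures}

Let $X$ be the exterior of a connected submanifold dual to $D$, so that $H_1(X)=\Z/d$.
For $\omega=e^{2\pi ij/d}\neq1$, let $\C_\omega$ be the local system on which a meridian acts by $\omega$.
The circle bundle $\partial X$ is $\C_\omega$-acyclic, so the skew-Hermitian intersection form on $H_3(X;\C_\omega)$ is nonsingular.
It is the $\omega$-eigenspace of the intersection form of the $d$-fold branched cover.
Thomas and Wood~\cite{TW} computed its signature from the $G$-signature theorem.
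Up to sign it equals
\begin{equation}\label{eq:TW}
\big\langle e^{(d-2j)D_0}\operatorname{sech}(D)\big(1+\tfrac13p_1(M)\big),[M]\big\rangle=\sigma_j.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:Main}(1)]
Suppose that $N\subseteq M$ induces $\varphi$.
The normal bundle has Euler class $\varphi(D)$, so \ref{C1} follows from the Whitney sum formula and the signature theorem.
If $d=0$ there is nothing more to prove, so let $d>0$.

Apply Proposition~\ref{prop:Taut} to $N$.
The surgeries along arcs give an embedded $N\#k(S^1\times S^3)$.
The surgeries along $2$-discs give a presentation for this manifold, and their cocores form a system of disjoint discs.
By Proposition~\ref{prop:Triple}, condition \ref{C2} holds for $N\#k(S^1\times S^3)$, and hence for $N$.

Finally, let $X$ be the exterior of $N$, let the order of $\omega$ be a power of $p$, and put $b_k:=\dim H_k(X,\partial X;\C_\omega)$.
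Reducing the chain complex over $\Z[\omega]$ modulo $1-\omega$ gives $b_2\leq\dim H_2(M,N;\F_p)$.
By duality $b_k=b_{6-k}$, and $b_0=0$.
Therefore
\[
|\sigma_j|\leq b_3\leq\chi(N)-\chi(M)+2\dim H_2(M,N;\F_p)=c(\F_p).\qedhere
\]
\end{proof}

\section{The variation form of the exterior}\label{sec:Form}

Fix a presentation with $Y$ taut; here $d=0$ is allowed.
Write $G=\langle t\rangle=\pi_1(X)$, let $\Lambda:=\Z[G]$ with the involution $\ol t=t^{-1}$, and let $\varepsilon\colon\Lambda\to\Z$ be the augmentation.
If $d>0$ is even, put $g:=t^{d/2}$.
For the universal cover $\wt X$, set
\[
K:=H_3(\wt X),\qquad H:=H_3(\wt X,\partial\wt X).
\]
For $z\in K$, and $u$ in $K$ or $H$, write $\langle z,u\rangle:=\sum_{k\in G}(z\cdot ku)k$.
The pair $(X,\partial X)$ is $2$-connected, so
\[
H=\pi_3(X,\partial X)\qquad\text{and}\qquad H/(1-t)H=H_3(M,Y)=V.
\]
As $\pi_2(\partial X)\to\pi_2(Y)$ is injective, lifting the classes $[S_i]$ to $H$ produces a disc system.

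\subsection{Intersection numbers}

Put $Q:=\Lambda/(\Z+\{a+\ol a\})$.
A disc system, with chosen lifts to $\wt X$, has intersection numbers $\lambda_{ij}\in\Lambda$ and self-intersection numbers $\mu_i\in Q$.
They satisfy $\lambda_{ji}=-\ol{\lambda_{ij}}$ and $\lambda_{ii}=\mu_i-\ol{\mu_i}$.
If they all vanish, then cusp homotopies and the Whitney trick make the discs disjoint and embedded, relative to their boundaries~\cite[Chapter 5]{Wal}.
The map $Q\to\Lambda$, $\mu\mapsto\mu-\ol\mu$, has kernel $\{0,g\}$ if $d>0$ is even, and is injective otherwise.

Every $z\in K$ is spherical and has a self-intersection number $\mu(z)\in Q$.
This is well defined: the kernel of $\pi_3(X)\to K$ is generated by maps that factor through embedded $2$-spheres, and these have simply-connected neighbourhoods.
Given $z\in K^n$, we may tube the $i$th disc to a sphere representing $z_i$.
The new disc system $\Delta+z$ has invariants
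\begin{equation}\label{eq:Change}
\lambda^z_{ij}=\lambda_{ij}+\langle z_i,\Delta_j\rangle-\ol{\langle z_j,\Delta_i\rangle}+\langle z_i,z_j\rangle,\qquad
\mu_i^z=\mu_i+\mu(z_i)+\langle z_i,\Delta_i\rangle.
\end{equation}
Our aim is to solve $\lambda^z=0$ and $\mu^z=0$.
The next two propositions supply the elements of $K$ that we will use.

\begin{proposition}\label{prop:Var}
There is a $\Lambda$-linear map $\var\colon H\to K$ such that, with $h(u,v):=\langle\var u,v\rangle$, the following hold:
\begin{enumerate}
\item both composites of $\var$ with the natural map $K\to H$ are multiplication by $1-t$;
\item $h(u,v)=t\,\ol{h(v,u)}$, and $\varepsilon h$ induces the intersection form on $V$, up to an overall sign;
\item $h(\Delta_i,\Delta_j)=(1-t)\lambda_{ij}$ for every disc system.
\end{enumerate}
\end{proposition}

\begin{proof}
Rotate the fibres of $\pi$ through a full turn, and extend this to an isotopy of $X$ supported in a collar.
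Lift the isotopy to $\wt X$, starting at the identity.
It ends at a map $\Phi$ that equals $t$ on the boundary.
So $\rho:=t\Phi^{-1}$ is equivariant, fixes $\partial\wt X$ pointwise, and is isotopic to $t$.
For a relative cycle $u$, define $\var u:=u-\rho u$.
Then (1) is clear.

Since $\rho$ preserves intersections, $\var u\cdot v=u\cdot(v-\rho^{-1}v)=(t^{-1}\var v)\cdot u$.
Summing over $G$ gives the symmetry in (2).
The image of $\var u$ in $H_3(X)$ is swept out by rotating $\partial u$, so it is the preimage under $\pi$ of the class of $u$ in $V$.
This proves the rest of (2).

The spheres $S_i$ are disjoint, so the isotopy never moves one boundary sphere across another.
For $i=j$ the same holds after replacing one copy of $S_i$ by a parallel sphere in $Y$.
Hence the intersection number of $\rho\Delta_i$ with $\Delta_j$ is $t\lambda_{ij}$, which gives (3).
\end{proof}

In particular, for $z_i=\var u_i$, formula \eqref{eq:Change} becomes
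\begin{equation}\label{eq:VarChange}
\lambda^z_{ij}=\lambda_{ij}+h(u_i,\Delta_j)-\ol{h(u_j,\Delta_i)}+(1-t^{-1})h(u_i,u_j).
\end{equation}
For $d>0$, the map $\partial\wt X\to Y$ is the circle bundle with Euler class $i^*D_0$.
Given $\gamma\in H_2(Y)$, let $\wh\gamma\in K$ be the class of its preimage in $\partial\wt X$.

\begin{proposition}\label{prop:Hat}
The class $\wh\gamma$ maps to zero in $H$, and $\langle\wh\gamma,\Delta_j\rangle=\pm(\gamma\cdot S_j)\sum_{k\in G}k$, with a fixed sign.
If $d$ is even, then $\mu(\wh\gamma)=(i^*D_0\cdot\gamma+\gamma\cdot\gamma)\,g$.
\end{proposition}

\begin{proof}
The first assertions follow by computing intersections in $\partial\wt X$.
They imply that $\mu(\wh\gamma)$ is additive in $\gamma$ and lies in $\{0,g\}$.
The classes with $i^*D_0\cdot\gamma=1$ generate $H_2(Y)$, so it suffices to consider one of these.
Represent it by an immersed sphere, with normal Euler number $k\equiv\gamma\cdot\gamma$ modulo $2$.

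The preimage of this sphere is an immersed $S^3$, on which $g$ acts antipodally.
Its normal bundle in a collar of $\partial\wt X$ is $S^3\times(\C\oplus\R)$, where $g$ acts by $(-1)^k$ on $\C$ and trivially on $\R$.
Push $S^3$ off along a section $f$ whose $\R$-component separates the two circles lying over each double point.
The coefficient of $g$ in $\mu(\wh\gamma)$ counts the pairs $\{y,-y\}$ with $f(-y)=gf(y)$.
If $k$ is odd, take the $\C$-component of $f$ to be a nonzero constant; then there are no such pairs.
If $k$ is even, we are counting antipodal pairs of zeros of a generic odd map $S^3\to\R^3$.
This number is odd, as in the Borsuk--Ulam theorem.
\end{proof}

\subsection{The form over cyclotomic fields}

Let $\F$ be a field with a homomorphism $\Lambda\to\F$ such that $t\neq1$ in $\F$.
Then $\partial X$ is $\F$-acyclic.
By tautness and duality, $H_*(X,\partial X;\F)$ is concentrated in degree $3$, where it equals $H\otimes_\Lambda\F$.
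Let $r$ be the rank of $s(V)$.
We obtain
\begin{equation}\label{eq:Rank}
\dim H\otimes_\Lambda\F=\chi(Y)-\chi(M)=b_2(Y)-2b_2(M)=c(\Q)+2r.
\end{equation}
For the last equality, let $\kappa$ be the rank of $S\cap i^*H^2(M)$.
Then $b_2(N)=b_2(Y)-2\rk S$, the rank of $\varphi$ on $H^2(M)$ is $b_2(M)-\kappa$, and $r=\rk S-\kappa$.

For $d>0$ and a $d$th root of unity $\omega\neq1$, put $H_\omega:=H\otimes_\Lambda\Q(\omega)\cong K\otimes_\Lambda\Q(\omega)$.
On this space, $h$ is $1-\omega$ times the nonsingular intersection form.

\begin{proposition}\label{prop:Witt}
Let the order of $\omega$ be a power of $p$.
If $\tau_p\leq c(\Q)$, then $H_\omega$ has an isotropic subspace of dimension $r$.
If $\tau_p<c(\Q)$, then it has one of dimension $r+1$.
\end{proposition}

\begin{proof}
By \eqref{eq:Rank}, it suffices to show that the anisotropic part of $H_\omega$ has dimension at most $\tau_p$.
For $\omega=-1$ the form is alternating, and the anisotropic part is zero.
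Otherwise, multiply the intersection form by $\omega-\ol\omega$ to make it Hermitian.
We use the following facts about Hermitian forms over a quadratic extension of number fields~\cite[Chapter 10]{Sch}.
The dimension of the anisotropic part is the maximum of the corresponding local dimensions.
At a finite place this dimension is at most two, and for a form of even rank it is zero exactly when the signed discriminant is a local norm.

By \eqref{eq:TW}, the local dimensions at the real places are among the $|\sigma_j|$ that define $\tau_p$.
All local dimensions have the same parity, so we are done unless these signatures all vanish.
In that case the rank is even, and the signed discriminant is a norm at the real places.
The discussion before \eqref{eq:Rank}, applied to the residue fields, shows that the form is unimodular over $\Z[\omega,1/p]$.
As $\Q(\omega)$ is unramified away from $p$, the signed discriminant is a norm at all finite places not over $p$.
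There is only one place over $p$, so it is a norm there too, by Hilbert reciprocity.
Thus the form is hyperbolic.
\end{proof}

\section{Solving the intersection equations}\label{sec:Solve}

Throughout this section $d>0$, and the hypotheses of Theorem~\ref{thm:Main}(2) hold.
We fix a taut presentation and a disc system $\Delta$.
We first solve the equations one prime at a time, and then assemble the solutions.

\subsection{The $p$-adic solution}

Let $p^e>1$ be the exact power of $p$ dividing $d$.
Set
\[
R:=\Z_p[t]/(t^{p^e}-1),\qquad[m]:=1+t+\dots+t^{m-1},\qquad\fn:=[p^e].
\]
The ring $R$ is a direct factor of $\Z_p\otimes\Lambda$, so it is flat over $\Lambda$.
It is complete and local, with maximal ideal $\fm=(p,1-t)$.
An element of $R$ lies in $\Z_p\fn$ if and only if it is annihilated by $1-t$, or equivalently, if it vanishes at every nontrivial $p^e$th root of unity.
A subscript $R$ denotes extension of scalars.
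The pairings and the formulas \eqref{eq:Change} and \eqref{eq:VarChange} extend to $R$, with $\mu$ taking values in $R/(\Z_p+\{a+\ol a\})$.

\begin{proposition}\label{prop:Divide}
Let $m\geq1$ be a power of $p$, and let $b_0\in\Z_p$.
\begin{enumerate}
\item If $p^e\mid b_0m$, there is $b\in R$ with $\varepsilon(b)=b_0$ and $b\ol{[m]}=(b_0m/p^e)\fn$.
\item If $p^e\mid2b_0m$, there is $b\in R$ with $\varepsilon(b)=b_0$ and $b\ol{[m]}+t[m]\ol b\in\Z_p\fn$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (1), if $m\geq p^e$ then $[m]=(m/p^e)\fn$, and we take $b=b_0$.
Otherwise we take $b=(b_0m/p^e)\sum_{j=1}^{p^e/m}t^{jm}$.
Part (2) follows from (1), unless $p=2$ and $b_0m/2^{e-1}$ is a unit.
In that case $m\mid2^{e-1}$, and we take $b=(b_0m/2^{e-1})\sum_{j=1}^{2^{e-1}/m}t^{jm}$.
Then $b\ol{[m]}$ is a scalar multiple of $a=t+\dots+t^{2^{e-1}}$, and $a+t\ol a=\fn$.
\end{proof}

Put $w:=r$ if $\tau_p=c(\Q)$, and $w:=r+1$ if $\tau_p<c(\Q)$.

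\begin{proposition}\label{prop:Local}
There is $z\in K_R^n$ with $\lambda^z=0$ and $\mu^z=0$ over $R$, such that for every nontrivial $p^e$th root of unity $\omega$, the classes $\Delta_i+z_i$ span a subspace of $H_\omega\otimes\Q_p$ of dimension at most $w$ over $\Q_p(\omega)$.
\end{proposition}

\begin{proof}
We modify $\Delta$ several times by elements of $K_R^n$, keeping the same notation.
The pair $(\lambda,\mu)$ defines a quadratic form on $R^n$, and the statement is invariant under $GL_n(\Z_p)$.
So we may also change basis in $\Z_p^n$.

\smallskip
\emph{Step 1: splitting the form.}
As $p\mid D$, the subspace $i^*H^2(M;\F_p)$ of $H_2(Y;\F_p)$ is isotropic.
It is therefore the radical of its orthogonal complement $V/pV=H_R/\fm H_R$.
Lift a basis of a complement of the radical to $H_R$.
The lifts span a free module $P$ of rank $b_2(Y)-2b_2(M)$, on which $h$ is nonsingular.
We obtain orthogonal splittings
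\[
H_R=P\oplus H_0\qquad\text{and}\qquad V\otimes\Z_p=V_1\oplus V_0,
\]
the second being the reduction of the first modulo $1-t$.
By \eqref{eq:Rank}, the module $H_0$ maps to zero in $H_\omega\otimes\Q_p$ for every $\omega\neq1$.
Hence $h(H_0,H_0)\subseteq\Z_p\fn$, and $V_0$ pairs with $V\otimes\Z_p$ into $p^e\Z_p$.
Every functional on $V$ is given by intersection with an element of $H_2(Y)$, so
\begin{equation}\label{eq:V0}
s(V_0)\subseteq p^e\,s(H_2(Y)\otimes\Z_p).
\end{equation}

Let $v_i$ be the $V_1$-component of $[S_i]$.
Since $S_i\cdot S_j=0$, we have $p^e\mid v_i\cdot v_j$.
By the Smith normal form, we may assume that $v_i=0$ for $i>k$, and that $v_i$ is the reduction of $m_iT_i$ for $i\leq k$.
Here $m_1\mid\dots\mid m_k$ are powers of $p$, and $T_1,\dots,T_k$ is part of a basis of $P$.
Then $s(V_1)=\bigoplus_{j\leq k}m_j\Z_pe_j$, and in particular $k\leq r$.

\smallskip
\emph{Step 2: dual vectors.}
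We show that there are $F_1,\dots,F_k\in P$ with
\[
h(F_i,T_j)=\delta_{ij}\qquad\text{and}\qquad h(F_i,F_j)\in\Z_p\fn.
\]
If $w=r+1$, we also find $E,E'\in P$, orthogonal to all $T_i$ and $F_i$, such that $h(E,E')$ is a unit and $h(E,E),h(E',E')\in\Z_p\fn$.

Every $a\in R$ with $a=t\ol a$ has the form $b+t\ol b$.
For odd $p$ take $b=a/2$; for $p=2$ note that $t^j\mapsto t^{1-j}$ has no fixed points.
So there is a sesquilinear form $\psi$ on $P$ with $h(u,v)=\psi(u,v)+t\,\ol{\psi(v,u)}$.
The function $\psi(u,u)$ induces a nonsingular quadratic form on $P/\fm P$.
Call a subspace \emph{singular} if this quadratic form vanishes on it.
In the case $p^e=2$, use instead the alternating form induced by $h$.

There is a singular subspace of dimension $w$.
Indeed, let $\omega$ have order $p^e$.
By Proposition~\ref{prop:Witt}, the lattice $P\otimes_R\Z_p[\omega]$ has an isotropic direct summand of rank $w$, and we take its reduction.
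This is clearly singular if $p^e=2$.
Otherwise, for $u$ in the summand, the number $b=\psi(u,u)$ satisfies $b+\omega\ol b=0$.
So $b/(1-\omega)$ is fixed by conjugation.
The field $\Q_p(\omega)$ is ramified over the fixed field, so $b$ is zero or has odd valuation.
In either case it reduces to zero.

Thus $P/\fm P$ contains $w$ orthogonal hyperbolic planes, with standard bases $e'_j,f'_j$.
The map $T_i\mapsto e'_i+\sum_{j\leq k}\psi(T_i,T_j)f'_j$ is an injective isometry modulo $\fm$.
By Witt's theorem it extends to an isometry of $P/\fm P$.
Pulling back $f'_1,\dots,f'_k$, and one further plane if $w=r+1$, gives the required vectors modulo $\fm$.

Next, within any nonsingular summand of $P$, a basis of a singular subspace lifts to vectors $F_i$ with $h(F_i,F_j)\in\Z_p\fn$.
For $p^e=2$, this is the lifting of an isotropic frame modulo $2$ in a symplectic $\Z_2$-lattice, namely the quotient of the summand by $\fn$.
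For $p^e\neq2$, arbitrary lifts satisfy $h(F_i,F_j)=\gamma_{ij}+t\,\ol{\gamma_{ji}}$ with $\gamma_{ij}\in\fm$.
Choose $F_j^*$ with $h(F_j^*,F_l)=\delta_{jl}$, and replace $F_i$ by $F_i-\sum_j\gamma_{ij}F_j^*$.
This improves $\gamma_{ij}\in\fm^l$ to $\gamma_{ij}\in\fm^{2l}$, so iteration converges to isotropic lifts.

For the resulting lifts, the matrix $h(F_i,T_j)$ is the identity modulo $\fm$.
A change of basis among the $F_i$ makes it the identity.
The span $P'$ of the $T_i$ and $F_i$ is nonsingular, and we lift $E$ and $E'$ separately inside its orthogonal complement.

\smallskip
\emph{Step 3: making $\lambda$ a multiple of $\fn$.}
Write $h(T_i,T_j)=\psi_{ij}+t\,\ol{\psi_{ji}}$ with $\psi_{ij}=0$ for $i>j$.
For $i\leq j\leq k$ choose $b_{ij}\in R$ with $\varepsilon(b_{ij})=m_i\varepsilon(\psi_{ij})$, and put $b_{ij}=0$ for $i>j$.
Define
\[
\wt v_i:=[m_i]T_i+\sum_{j\leq k}\big(b_{ij}-[m_i]\psi_{ij}\big)F_j\quad(i\leq k),\qquad\wt v_i:=0\quad(i>k).
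\]
The coefficients of the $F_j$ have augmentation zero, so they annihilate $\fn$, and $\wt v_i$ lifts $v_i$.
For $i,j\leq k$ we compute
\[
h(\wt v_i,\wt v_j)=b_{ij}\ol{[m_j]}+t[m_i]\ol{b_{ji}},\qquad h(F_i,\wt v_j)=\delta_{ij}\ol{[m_j]}.
\]
The divisibility $p^e\mid v_i\cdot v_j$ says that $p^e\mid\varepsilon(b_{ij})m_j$ for $i<j$, and that $p^e\mid2\varepsilon(b_{ii})m_i$.
By Proposition~\ref{prop:Divide}, we can choose the $b_{ij}$ so that $h(\wt v_i,\wt v_j)\in\Z_p\fn$ for all $i,j$.

The vector $\wt v_i$ differs from the $P$-component of $\Delta_i$ by $(1-t)u_i$ for some $u_i\in P$.
After adding $\var u_i$ to $\Delta_i$, that component equals $\wt v_i$.
Now $(1-t)\lambda_{ij}=h(\Delta_i,\Delta_j)$ vanishes at every $\omega\neq1$.
Hence $\lambda_{ij}=\ell_{ij}\fn$ for an alternating matrix $\ell$ over $\Z_p$, which we regard as an element of $\bigwedge^2\Z_p^n$.

\smallskip
\emph{Step 4: making $\lambda$ zero.}
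Initially $\varepsilon\lambda=\theta(\Delta)$ had zero image in $\bigwedge^2A\otimes\Z_p$, by Proposition~\ref{prop:Triple}.
By \eqref{eq:VarChange}, Step 3 did not change this image.
Together with \eqref{eq:V0}, this gives
\[
p^e\ell\in\Z_p^n\wedge\big(s(V_1)+p^e\,s(H_2(Y)\otimes\Z_p)\big).
\]
By Proposition~\ref{prop:Hat}, adding $\wh\gamma_i$ to $\Delta_i$ changes $\ell$ by $\pm(d/p^e)\sum_ie_i\wedge s(\gamma_i)$, and does not change the classes of the discs in $H_R$.
So we can arrange that $p^e\ell\in\Z_p^n\wedge s(V_1)$.
For $j<i$, this means that $\ell_{ij}=0$ if $j>k$, and that $m_j\mid p^e\ell_{ij}$ if $j\leq k$.

In the second case, Proposition~\ref{prop:Divide}(1) gives $a_{ij}\in R$ with $a_{ij}\ol{[m_j]}=-\ell_{ij}\fn$.
Add $\var u_i$ to $\Delta_i$, where
\[
u_i:=\sum_{j<i,\ j\leq k}a_{ij}F_j.
\]
For $j<i$ we have $h(u_i,\Delta_j)=-\ell_{ij}\fn$ and $h(u_j,\Delta_i)=0$.
Also $h(u_i,\Delta_i)=0$, and $h(u_i,u_j)\in\Z_p\fn$ is annihilated by $1-t^{-1}$.
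So $\lambda=0$ by \eqref{eq:VarChange}.
The classes $\Delta_i$ lie in $P'\oplus H_0$.

\smallskip
\emph{Step 5: making $\mu$ zero.}
For odd $p$, this follows from $\lambda=0$.
For $p=2$, each $\mu_i$ is $0$ or $g$.
It suffices to find $z_*\in K_R$ with $\mu(z_*)=g$ and $\langle z_*,\Delta_j\rangle=0$ for all $j$.
For then $\langle z_*,z_*\rangle=g-\ol g=0$, and we add $z_*$ to each $\Delta_i$ with $\mu_i=g$.

If $\tau_2=c(\Q)$, then $x$ is not characteristic.
By \eqref{eq:Trace}, there is $\gamma\in S^\perp$ with $i^*D_0\cdot\gamma+\gamma\cdot\gamma$ odd.
By Proposition~\ref{prop:Hat}, we can take $z_*=\wh\gamma$.

If $\tau_2<c(\Q)$, consider $\var E$ and $\var E'$.
They pair trivially with every $\Delta_j$, and each pairs trivially with itself.
So their self-intersection numbers lie in $\{0,g\}$, and if one of these equals $g$ we are done.
Otherwise, note that $\langle\var E,\var E'\rangle=(1-t^{-1})h(E,E')$ generates the ideal $(1-t)$.
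Choose $a\in R$ with $a\langle\var E,\var E'\rangle=g-1$.
Then $z_*=a\var E+\var E'$ has $\mu(z_*)=g$.

\smallskip
At each $\omega\neq1$, the final classes span an isotropic subspace.
It lies in the nonsingular space spanned by $P'$, together with $E$ and $E'$ if $w=r+1$.
That space has dimension at most $2w$, which proves the last assertion.
\end{proof}

\subsection{The global solution}

We use weak approximation for unitary and symplectic groups: the isometry group of a nonsingular Hermitian or alternating form over a number field is dense in the isometry group of its completion at any one place.
This follows from the Cayley parametrisation; see~\cite[Chapter 7]{PR}.

\begin{proof}[Proof of Theorem~\ref{thm:Main}(2) for $d>0$]
By Proposition~\ref{prop:Triple}, the element $\theta(\Delta)$ lies in $\Z^n\wedge s(V+dH_2(Y))$.
Adding classes $\var u$ and $\wh\gamma$ to the discs changes it by an arbitrary element of this subgroup.
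So we may assume that $\varepsilon\lambda=0$.
If $d=1$ the proof is complete, so let $d\geq2$.

Since $H_3(M)=0$, we have $\varepsilon\langle z,z'\rangle=0$ for all $z,z'\in K$.
Therefore $z\mapsto\varepsilon\lambda^z$ is a $\Lambda$-linear map on $K^n$.
Let $K_0$ be its kernel.
For each prime $p\mid d$, let $z^{(p)}$ be given by Proposition~\ref{prop:Local}.
By flatness it lies in $K_0\otimes_\Lambda R$.
By the Chinese remainder theorem, we can choose $z^0\in K_0$ as close as we like to all of the $z^{(p)}$ at once.

Choose one root of unity $\omega$ of each prime power order $p^j>1$ dividing $d$.
By Proposition~\ref{prop:Var}, the matrix $\lambda^z$ vanishes at $\omega$ if and only if the vectors $\Delta_i+z_i$ span an isotropic subspace at $\omega$.
By Propositions~\ref{prop:Witt} and~\ref{prop:Local} and Witt's theorem, some isometry of $H_\omega\otimes\Q_p$ carries the vectors $\Delta_i+z_i^{(p)}$ into the completion of an isotropic subspace of $H_\omega$.
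Approximate both the isometry and the image vectors by ones defined over $\Q(\omega)$.
This gives a solution $z^\omega\in H_\omega^n$ at $\omega$, as close as we like to the image of $z^{(p)}$.

Decompose $\Q\otimes K^n$ according to the cyclotomic factors of $\Q[G]$.
Let $z^1$ be obtained from $z^0$ by replacing its component at each chosen $\omega$ with $z^\omega$.
Then $\lambda^{z^1}$ vanishes at $1$, and at all $d$th roots of unity of prime power order.
We can write
\[
z^1=z^0+\sum_\omega y_\omega/k_\omega.
\]
Here, if $\omega$ has order $p^j$, then $k_\omega$ is an integer prime to $p$, and $y_\omega\in K^n$ is annihilated by the cyclotomic polynomial $\Phi_{p^j}(t)$.
By choosing the approximations well, we make $y_\omega$ divisible by as high a power of $p$ as we like.

We now clear denominators.
Recall that $\Phi_{p^j}(1)=p$, whereas $\Phi_l(1)=1$ if $l>1$ is not a prime power.
So there is a polynomial $f\in\Z[t]$ with $f(1)=1$ that lies in each ideal $(\Phi_{p^j},k_\omega)$, and is divisible by $\Phi_l$ for each divisor $l>1$ of $d$ that is not a prime power.
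Write $f=1+(1-t)f'$, and write $f\equiv k_\omega f_\omega$ modulo $\Phi_{p^j}$.
Define $z\in K^n$ by
\[
z:=fz^0+\sum_\omega f_\omega y_\omega+\var(f'\Delta).
\]
Rationally, $z=z^1+\var\big(f'(\Delta+z^1)\big)$.
So \eqref{eq:VarChange} and Proposition~\ref{prop:Var}(3) give $\lambda^z=f\ol f\,\lambda^{z^1}$.
This vanishes at every $d$th root of unity, and hence $\lambda^z=0$.

If $d$ is odd, it follows that $\mu^z=0$.
Suppose $d$ is even, so that $\mu_i^z\in\{0,g\}$, and let $R$ be the ring associated with $p=2$.
Replacing $f$ by $f^l$ multiplies $f'$ by $1+f+\dots+f^{l-1}$.
As $f$ is a unit in $R$, a sufficiently divisible $l$ makes $f'$ as small as we like in $R$.
If $\omega$ has odd order, then $y_\omega$ maps to zero in $K_R^n$, because $\Phi_{p^j}$ is a unit in $R$.
The remaining $y_\omega$ are $2$-adically small.
Thus $z$ can be taken arbitrarily close to $z^{(2)}$ in $K_R^n$.
Over $R$, the function $\mu_i^z$ is continuous in $z$ and vanishes at $z^{(2)}$, while $g$ is nonzero in $R/(\Z_2+\{a+\ol a\})$.
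Hence $\mu^z=0$.

The discs of $\Delta+z$ can therefore be made disjoint and embedded.
Ambient surgery along them gives an embedding of $N$ that induces $\varphi$.
\end{proof}

\appendix

\section{Null-homologous embeddings}\label{sec:Zero}

The following proposition is the remaining case of Theorem~\ref{thm:Main}(2).

\begin{proposition}
If $D=0$ and \ref{C1} holds, then $\varphi$ is realisable.
\end{proposition}

\begin{proof}
Here $\Lambda=\Z[t^{\pm1}]$.
By Smale's theorem~\cite{Sma}, the manifold $M$ has a handle decomposition with $b_j(M)$ handles of index $j$.
The exterior of a small unknotted $S^4$ is $(S^1\times D^5)\#M$.
Relative to its boundary, it has a handle decomposition with no $0$- or $1$-handles and with $b_2(M)$ handles of index $2$.
The proof of Proposition~\ref{prop:Taut} therefore gives a taut $Z$ with $\chi(Z)=\chi(M)$.
Take a presentation with $Y=Z\#k(S^2\times S^2)$, as in Proposition~\ref{prop:Pres}.
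By \eqref{eq:Rank} with $\F=\Q(t)$, the module $H$ has rank $2k$.

In the $j$th summand, the two factor spheres bound embedded discs $E_j$ and $F_j$ on the two sides of $S^2\times S^2\subseteq S^5$.
All these discs are disjoint in $X$.
During a full turn of the fibres, $\partial E_j$ crosses $\partial F_j$ exactly once.
The proof of Proposition~\ref{prop:Var} shows that, after multiplying by units,
\[
h(E_i,E_j)=h(F_i,F_j)=0,\qquad h(E_i,F_j)=\delta_{ij}.
\]
Let $P$ be the span of these classes, and write $H=P\oplus H_0$ orthogonally.
The module $H_0$ is torsion, so $h$ vanishes on it.
Hence the components $v_i$ of the $[S_i]$ in the hyperbolic lattice $V_1:=P/(1-t)P$ span an isotropic sublattice.

The form on $P$ has the following isometries:
\begin{itemize}[leftmargin=*]
\item the elements of $GL_k(\Z)$, acting dually on the $E_j$ and the $F_j$;
\item the exchanges $E_j\mapsto F_j$, $F_j\mapsto tE_j$;
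\item the maps $E_i\mapsto E_i+F_j$, $E_j\mapsto E_j-t^{-1}F_i$, for $i\neq j$.
\end{itemize}
Their reductions move any primitive isotropic vector $\sum(a_jE_j+b_jF_j)$ of $V_1$ to $E_1$.
Indeed, first arrange that $a=(a_1,0,\dots,0)$ with $a_1>0$, so that $b_1=0$.
Then reduce the other $b_j$ modulo $a_1$, exchange $E_j$ and $F_j$ if some $b_j$ is nonzero, and repeat with a smaller $a_1$.
By induction on $k$, the reductions move any isotropic sublattice into the span of the $E_j$.

It follows that the $v_i$ have lifts $\wt v_i\in P$ with $h(\wt v_i,\wt v_j)=0$.
Choose a disc system whose $P$-components are the $\wt v_i$.
Then $(1-t)\lambda=0$ by Proposition~\ref{prop:Var}(3).
So $\lambda=0$, and hence $\mu=0$.
The discs can be made disjoint and embedded, and ambient surgery along them realises $\varphi$.
\end{proof}

\end{document}
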